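\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand\lie[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\on{ad}}
\newcommand{\ddiv}{\on{div}}
\newcommand{\qdiv}{\on{qdiv}}
\newcommand{\tr}{\on{tr}}
\newcommand{\qtr}{\on{qtr}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\grt}{\lie{grt}}
\newcommand{\krv}{\lie{krv}}
\newcommand{\g}{\lie{g}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}

\begin{document}

\title{The $q$-divergence in arbitrary depth}
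\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a root of unity of order $l\geq 2$. The $q$-divergence is a cocycle on the subalgebra $\g_l$ of the Grothendieck--Teichm\"uller Lie algebra $\grt_1$ formed by the components of weight divisible by $l$. Alekseev, Lachowska and Raphael showed that it has no kernel in depth $2$, and conjectured that it has no kernel in any depth.

We prove that the $q$-divergence is injective on $\g_l$ for every $l\geq2$. More strongly, it remains injective after extension to the augmentation ideal of $U(\g_l)$. Thus its values satisfy no $U(\g_l)$-linear relations beyond the cocycle identity, and they generate a free module. It follows that $q$-twisted cyclic sums span the multiple zeta values of weight divisible by $l$, modulo products. We also show that the $q$-divergence preserves the depth of elements of depth $3$, and raises the depth by at most one on elements of depth less than $l$.
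\end{abstract}

\maketitle

\section{Introduction}

The infinitesimal symmetries of the Kashiwara--Vergne problem form a Lie algebra $\krv$, introduced by Alekseev and Torossian \cite{AT}. Its elements are the derivations $u$ of the free Lie algebra on $x,y$ with two properties:
\begin{itemize}
\item $u(x)=[x,a]$ and $u(y)=[y,b]$ for Lie elements $a,b$, and $u(x+y)=0$;
\item the divergence of $u$ has the form $\tr(f(x+y)-f(x)-f(y))$.
\end{itemize}
The Grothendieck--Teichm\"uller Lie algebra admits an embedding $\nu:\grt_1\to\krv$. The divergence therefore retains at most one number in each weight of $\grt_1$, and it vanishes on commutators.

Alekseev, Lachowska and Raphael \cite{ALR} twisted the divergence by a root of unity $q$ of order $l$. The resulting cocycle $\qdiv$ is defined on the subalgebra $\g_l\subset\nu(\grt_1)$ spanned by the elements of weight divisible by $l$. It takes values in a space $\lie{qtr}$ of twisted cyclic words. The case $q=-1$, called the super-divergence, comes from the theory of symmetric spaces \cite{R}. Two theorems are proved in \cite{ALR}, both in depth $2$ modulo higher depth: $\nu$ is surjective, and $\qdiv$ is injective for $l\geq2$. For later work in the direction of the first theorem, see \cite{FKRS} (depth $3$) and \cite{NW} (weights up to $29$). This paper concerns the second theorem, and the conjecture made in \cite{ALR} that $\qdiv$ has no kernel in any depth.

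We prove that $\qdiv$ is injective on $\g_l$, as a special case of the following result (Theorem \ref{main}). \emph{For every $l\geq 2$, the map}
\[
U^+(\g_l)\longrightarrow\lie{qtr},\qquad u_1\cdots u_n\longmapsto u_1\cdots u_{n-1}\cdot\qdiv(u_n),
\]
\emph{is injective on the whole augmentation ideal of the enveloping algebra.} In other words, the $q$-divergence is the universal $1$-cocycle of $\g_l$. One consequence is a spanning theorem for multiple zeta values (Corollary \ref{mzv}).

The proof has two steps. First we express $\qdiv$ through commutators with two operators on words, one of which merges equal adjacent letters while the other deletes a letter. Then we compute these operators modulo a prime above $2$ and modulo $x^2$. The second step relies on the description of $\grt_1$ modulo $2$ found by OpenAI in its proof of the Deligne--Drinfeld conjecture \cite{O}. We use it in the form given by Willwacher \cite{W}, recalled in Theorem \ref{input}; see also \cite{ES,Hi}.

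One can ask in addition in which depth the $q$-divergence of an element of weight $m$ and depth $r$ first appears. By \cite{ALR} the answer is $r$ when $r=2$. We show that it is $r$ also when $r=3$ or $m=l$, and that it is $r$ or $r+1$ whenever $r<l$ (Theorem \ref{depth}). These results do not use \cite{O,W}. We do not prove that the answer is always $r$, nor that $\qdiv$ is injective on the corresponding subalgebra of $\krv$.

\section{The $q$-divergence as a commutator.}

\subsection{Tangential derivations and their cocycles.}
Let $\K$ be a field of characteristic zero containing a root of unity $q$ of order $l\geq2$, and put $\omega=q^{-1}$. Let $\Ass=\K\langle x,y\rangle$, with $x_1=x$ and $x_2=y$. All our maps are homogeneous, so we work with polynomials rather than series. The \emph{weight} $|h|$ of a homogeneous element is its total degree. We write $h^{(r)}$ for the component of $y$-degree $r$. The \emph{depth} of $h$ is the least $r$ with $h^{(r)}\neq0$. The operators $\partial_k$ and $\partial^k$ kill constants, and for $h$ without constant term they are defined by
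\[ h=\sum_k(\partial_kh)x_k=\sum_kx_k(\partial^kh). \]

A pair $u=(a_1,a_2)$ of Lie polynomials of weight $m$ defines a \emph{tangential derivation} $x_k\mapsto[x_k,a_k]$ of weight $m$. Its bracket with $v=(b_1,b_2)$ has components
\begin{equation}\label{bracket}
u(b_k)-v(a_k)+[a_k,b_k].
\end{equation}

Let $\tau$ be the rotation of words, $\tau(x_kw)=wx_k$. In a positive weight $m$ divisible by $l$, let $\lie{qtr}^m$ be the cokernel of $1-q\tau$, and let $\qtr$ be the projection onto it. Put $\lie{qtr}=\bigoplus_m\lie{qtr}^m$. Since $(q\tau)^m=1$ in weight $m$, we have
\begin{equation}\label{Pi}
\qtr(h)=0\iff\Pi h=0,\qquad\text{where}\quad \Pi=\sum_{j=0}^{m-1}q^j\tau^j=\sum_{j=0}^{m-1}\omega^j\tau^{-j}.
\end{equation}
Linear substitutions of $x,y$ act on $\lie{qtr}$. So do derivations of weight divisible by $l$, and the inner ones act by zero.

\begin{defn}[\cite{ALR}]
The \emph{$q$-divergence} of a tangential derivation $u=(a_1,a_2)$ of weight divisible by $l$ is
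\[ \qdiv(u)=\qtr(x\,\partial_1a_1+y\,\partial_2a_2). \]
\end{defn}

Replacing $q$ by $1$ gives the trace $\tr$ and the divergence $\ddiv$. Both $c=\qdiv$ and $c=\ddiv$ satisfy $c([u,v])=u\cdot c(v)-v\cdot c(u)$, see \cite{ALR,AT}. By \eqref{bracket}, so do the maps $u\mapsto\qtr(a_k)$. Any such cocycle on a Lie algebra $\g$ extends uniquely to a homomorphism of left $U(\g)$-modules defined on the augmentation ideal $U^+(\g)$. We keep the same symbol for the extension:
\[ c(u_1\cdots u_n)=u_1\cdots u_{n-1}\cdot c(u_n). \]

\subsection{Operators attached to twisted cyclic words.}
In the rest of this section, $u=(a_1,a_2)$ is a tangential derivation of weight $m$ divisible by $l$. We assume that it is \emph{special}, that is, $u(x+y)=0$. Equivalently, the element
\begin{equation}\label{T}
T=xa_1+ya_2=a_1x+a_2y
\end{equation}
is fixed by $\tau$. In particular,
\begin{equation}\label{hess}
\partial_ja_i=\partial^i\partial_jT=\partial^ia_j .
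\end{equation}
Write $\lambda(h)$ for left multiplication by $h$, and put
\[ \hat u=u+\lambda(a_1)\in\on{End}(\Ass). \]
By \eqref{bracket}, the map $u\mapsto\hat u$ preserves brackets. An \emph{$\omega$-derivation} is a linear map $D$ with $D(gh)=D(g)h+\omega^{|g|}gD(h)$. It is determined by its values on $x$ and $y$.

\begin{defn}
For $c=\qtr(f)$ put $\gamma_k=\partial^k\Pi f$. We set $H_q(c)=D+\lambda(\gamma_1)$, where $D$ is the $\omega$-derivation with $D(x_k)=\omega x_k\gamma_k-\gamma_kx_k$. Replacing $q$ by $1$ defines $H_1(\tr f)$.
\end{defn}

The next lemma is a twisted form of the usual Hamiltonian formalism for cyclic words \cite{Dr,VdB}.

\begin{lem}\label{equiv}
We have $[\hat u,H_q(c)]=H_q(u\cdot c)$, and likewise for $H_1$.
\end{lem}

\begin{proof}
Adjoin a free letter $s$, killed by all derivations below. For a cyclic word $\Gamma=\tr(w_1\cdots w_n)$ in $x,y,s$, define its cyclic derivatives by
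\[ \Gamma_k=\sum_{i:\,w_i=x_k}w_{i+1}\cdots w_nw_1\cdots w_{i-1}, \]
and extend linearly. Let $D_\Gamma$ be the derivation $x_k\mapsto[x_k,\Gamma_k]$, and put $\hat\Gamma=D_\Gamma+\lambda(\Gamma_1)$. The $a_k$ are the cyclic derivatives of $\tr(T)/(m+1)$.

Let $X$ be a derivation. In the $k$-th cyclic derivative of $\sum_j\tr(X(x_j)\Gamma_j)$, the letters of the factors $\Gamma_j$ contribute $X(\Gamma_k)$. Indeed, both expressions are obtained by applying $X$ at one position of $\Gamma$ and cutting at another. Now
\[ u\cdot\Gamma=\sum_j\tr([x_j,a_j]\Gamma_j)=-\sum_j\tr([x_j,\Gamma_j]a_j)=\sum_j\tr(x_j[a_j,\Gamma_j]). \]
The three expressions display the contributions of $\Gamma_j$, of $a_j$ and of the letter $x_j$. They give
\[ (u\cdot\Gamma)_k=u(\Gamma_k)-D_\Gamma(a_k)+[a_k,\Gamma_k]. \]
Comparing with \eqref{bracket}, we get $[\hat u,\hat\Gamma]=\widehat{u\cdot\Gamma}$.

Define $p(gsh)=\omega^{|g|}gh$ for $g,h\in\Ass$. This map commutes with $\hat u$, since $l$ divides $m$. For $\Gamma=\tr(sf)$ with $l$ dividing $|f|$, we have $p(\Gamma_k)=q\,\partial^k\Pi f$. Hence $H_q(\qtr f)$ is the restriction of $\omega\,p\circ\hat\Gamma$ to $\Ass$, and the claim follows. The argument is the same for $q=1$.
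\end{proof}

\subsection{Merging and deleting letters.}
Let $\mu_j$ delete the $j$-th letter of a word if it equals the $(j+1)$-st letter, and send the word to zero otherwise. Put
\[ \mu^\omega=\sum_{j\geq1}\omega^j\mu_j,\qquad \mu^1=\sum_{j\geq1}\mu_j,\qquad
M=\frac{\mu^\omega-\mu^1}{\omega-1}=\sum_{j\geq1}(1+\omega+\dots+\omega^{j-1})\mu_j . \]
Let $\delta$ be the $\omega$-derivation with $\delta(x)=0$ and $\delta(y)=1$. The operator $\mu^1$ is the graded form of Turaev's self-intersection map, and its relation to $\ddiv$ is known \cite{Ma,AKKN}. We need a twisted version of this relation.

\begin{prop}\label{comm}
We have
\[ (\omega-1)[M,\hat u]=H_q(\qdiv u)-H_1(\ddiv u),\qquad \omega\,[\delta,\hat u]=H_q(\qtr a_2). \]
\end{prop}

\begin{proof}
Put $\eta(g,h)=\sum_k(\partial_kg)x_k(\partial^kh)$. Then
\begin{equation}\label{leib}
\mu^\omega(gh)=\mu^\omega(g)h+\omega^{|g|}g\,\mu^\omega(h)+\omega^{|g|}\eta(g,h).
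\end{equation}
By \eqref{hess},
\[ \eta(u(x_i),x_j)+\eta(x_i,u(x_j))=x_i(\partial_ja_i-\partial^ia_j)x_j+\delta_{ij}[x_i,a_i]=u(\eta(x_i,x_j)). \]
Since $\eta(gx_i,x_jh)=g\,\eta(x_i,x_j)h$, the pairing $\eta$ is $u$-invariant. It follows from \eqref{leib} that $[\mu^\omega,u]$ is an $\omega$-derivation. Its value on $x_k$ is
\[ \mu^\omega(x_ka_k-a_kx_k)=\omega x_k\gamma_k-\gamma_kx_k,\qquad\text{where}\quad\gamma_k=\mu^\omega(a_k)+\partial_ka_k . \]
Let $P=\sum_kx_k\partial_ka_k$. Then $\mu_1T=P$, and $\tau T=T$ gives $\mu_{j+1}T=\tau^{-j}P$ for $0\leq j<m$. Therefore
\[ \Pi P=\sum_{j=0}^{m-1}\omega^j\mu_{j+1}T=\sum_kx_k\gamma_k . \]
Also $[\mu^\omega,\lambda(a_1)]h=\mu^\omega(a_1)h+\eta(a_1,h)$. Altogether,
\[ [\mu^\omega,\hat u]=H_q(\qdiv u)+\eta(a_1,\cdot)-\lambda(\partial_1a_1). \]
The last two terms do not depend on $q$. Subtracting the same identity for $q=1$ proves the first formula.

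The commutator $[\delta,u]$ is the $\omega$-derivation $x_k\mapsto\omega x_k\delta(a_k)-\delta(a_k)x_k$, and $[\delta,\lambda(a_1)]=\lambda(\delta a_1)$. Let $\varepsilon_j$ delete the $j$-th letter of a word if it is $y$, and give zero otherwise. Then $\varepsilon_{j+1}T=\tau^{-j}a_2$ for $0\leq j\leq m$, so
\[ \Pi a_2=\sum_{j=1}^{m}\omega^j\varepsilon_{j+1}T=\omega\sum_kx_k\,\delta(a_k). \]
This proves the second formula.
\end{proof}

\section{The Lie algebra $\grt_1$ and its reduction modulo $2$.}

\subsection{The subalgebra $\g_l$.}
The Lie algebra $\grt_1$ of \cite{Dr} consists of the Lie polynomials $\psi(x,y)$ such that
\begin{gather}
\psi(x,y)+\psi(y,x)=0,\qquad \psi(x,y)+\psi(y,-x-y)+\psi(-x-y,x)=0,\label{sym}\\
\begin{split}
&\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
&\qquad=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23}).
\end{split}\label{pent}
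\end{gather}
The last equation holds in the infinitesimal braid Lie algebra $\lie t_4$. The Lie algebra $\grt_1$ is defined over $\Q$ and is concentrated in weights $\geq3$.

\begin{thm}[{\cite[Theorem 4.1]{AT}}]\label{AT}
The map $\nu(\psi)=(\psi(-x-y,x),\psi(-x-y,y))$ embeds the Lie algebra $\grt_1$ into the Lie algebra of special derivations. If $\psi$ has weight $m$, then $\ddiv\nu(\psi)$ is a multiple of $\tr((x+y)^m-x^m-y^m)$.
\end{thm}

Let $\g_l$ be the sum of the components of $\nu(\grt_1)$ of weight divisible by $l$. Let $\theta$ be the involution $x\mapsto-x-y$, $y\mapsto y$, and let $\iota$ exchange $x$ and $y$.

\begin{lem}\label{basic}
Let $u=\nu(\psi)=(a,b)\in\g_l$, where $\psi$ has weight $m$ and depth $r$.
\begin{enumerate}
\item We have $b-a=\psi$. The element $b$ has depth $r$, with $b^{(r)}=\pm\psi^{(r)}$, and $a$ has depth $>r$. Hence $\qdiv(u)$ has depth $\geq r$, and $\qdiv(u)^{(r)}=\qtr(y\,\partial_2b^{(r)})$.
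\item The actions of $\theta$ and $\iota$ on $\lie{qtr}$ commute with that of $u$, and
\begin{equation}\label{theta}
(1-\theta)\qdiv(u)=(1+q)\qtr(a),\qquad \iota\qtr(a)=\qtr(b).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The identity $b-a=\psi$ follows from \eqref{sym}. The claim on $b$ follows from $b=\theta\psi$, and the claim on $a$ from $[x,a]=-[y,b]$.

We have $\iota a=b$, $\theta a=-a$ and $\theta b=b-a$. Hence $\iota u\iota=u$ and $\theta u\theta=u+\ad_a$, which proves that the actions commute. For any $h$ we have $\theta\partial_1h=-\partial_1\theta h$ and $\theta\partial_2h=(\partial_2-\partial_1)\theta h$. With $P=x\,\partial_1a+y\,\partial_2b$ this gives
\[ P-\theta P=(x\,\partial_1a+y\,\partial_1b)+(x\,\partial_1a+y\,\partial_2a). \]
The first summand is $\partial_1T=a$. The second is $\tau^{-1}a$, and $\qtr(\tau^{-1}a)=q\qtr(a)$.
\end{proof}

\subsection{Reduction modulo $2$ and $x^2$.}
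Let $\F$ be a field of characteristic $2$. Following \cite{O,W}, put
\[ A=x^2,\qquad B=y,\qquad C=[x,y]. \]
A Lie polynomial of weight $\geq2$ is a Lie polynomial in the elements $\ad_x^ky$. Since $\ad_x^2=\ad_A$, it is a Lie polynomial in $A,B,C$.

Let $S$ be the free algebra $\F\langle B,C\rangle$, and let $d$ be its derivation with $dB=C$, $dC=0$. As $d^2=0$, the element $x^2$ is central in the skew polynomial ring $S[x;d]$. The quotient by $x^2$ is presented by the relations $x^2=0$, $[x,B]=C$, $[x,C]=0$, and the third follows from the first two. Thus
\[ \F\langle x,y\rangle/(x^2)=S\oplus Sx,\qquad xh=hx+dh\quad(h\in S). \]
We write $\bar f$ for the class of $f$ modulo $x^2$, and $\kappa(f)\in S$ for the coefficient of $x$ in $\bar f$. The map $\kappa$ is linear over $S$ on both sides.

Put $g_k=\ad_C^kB$. Let $\Lambda$ be the set of elements of $\grt_1$ whose coefficients lie in the ring $\Z_{(2)}$ of rational numbers with odd denominator.

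\begin{thm}[{\cite{O}; \cite[Theorem 2.2 and Lemma 2.3]{W}}]\label{input}
Reduction modulo $2$ and $x^2$ induces an injective linear map $\Phi:\Lambda/2\Lambda\to\F_2\langle B,C\rangle$. Its image lies in the Lie algebra generated by the elements $g_k$ with $k\geq1$.
\end{thm}

In \cite{W} this is proved for the space of all solutions of the defining equations over $\F_2$, which contains $\Lambda/2\Lambda$. The absence of $g_0=B$ is the essential point for us.

\begin{lem}\label{mult}
Let $\psi\in\Lambda$ and $u=\nu(\psi)$. Modulo $2$ and $x^2$, the operator $\hat u$ is left multiplication by $\Phi(\psi)$.
\end{lem}

\begin{proof}
Write $u=(a,b)$. Since $dg_k=0$ for $k\geq1$, we have $d\Phi(\psi)=0$. The relations $[x,a]+[y,b]=0$ and $a=b-\psi$ then give $d\bar b+[B,\bar b]=0$. If $\bar b\neq0$, its component of highest $B$-degree commutes with $B$, so it is a polynomial in $B$. This is impossible for a nonzero Lie polynomial in $B,C$ of weight $\geq3$. Hence $\bar b=0$ and $\bar a=\Phi(\psi)$, and both $u(x)$ and $u(y)$ vanish modulo $2$ and $x^2$.
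\end{proof}

\section{The kernel of the $q$-divergence.}

\subsection{The main theorem and its reformulation.}

\begin{thm}\label{main}
Let $q$ be a root of unity of order $l\geq2$. Then $\qdiv:U^+(\g_l)\to\lie{qtr}$ is injective. In particular, $\qdiv\nu(\psi)\neq0$ for every nonzero $\psi\in\grt_1$ of weight divisible by $l$, whatever its depth.
\end{thm}

We let $U(\g_l)$ act on $\on{End}(\Ass)$ by $u\cdot Y=[\hat u,Y]$.

\begin{prop}\label{reform}
Let $\xi\in U^+(\g_l)$ be homogeneous, with $\qdiv(\xi)=0$. Then $\xi\cdot M=0$. If $l\geq3$, then also $\xi\cdot\delta=0$.
\end{prop}

\begin{proof}
Let $m$ be the weight of $\xi$. Write $\xi=u+\xi'$ with $u=(a,b)\in\g_l$ and $\xi'\in U^+(\g_l)^2$, both of weight $m$. Special derivations kill $\tr(x^n)$, $\tr(y^n)$ and $\tr((x+y)^n)$, so $\ddiv(\xi')=0$ by Theorem \ref{AT}.

Elements of $\g_l$ raise the depth, and their $q$-divergences have depth $\geq1$. Hence $\qdiv(\xi')$ has depth $\geq2$. Writing $b^{(1)}=\beta\ad_x^{m-1}y$, we get
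\[ \qdiv(\xi)^{(1)}=\beta\qtr(yx^{m-1}),\qquad \ddiv(u)^{(1)}=\beta\tr(yx^{m-1}). \]
By \eqref{Pi}, $\qtr(yx^{m-1})\neq0$, so $\beta=0$. Theorem \ref{AT} now gives $\ddiv(u)=0$. Thus $\ddiv(\xi)=0$, and $\xi\cdot M=0$ by Lemma \ref{equiv} and Proposition \ref{comm}.

If $l\geq3$, then $1+q\neq0$. By Lemma \ref{basic}(2), the cocycle $(a,b)\mapsto\qtr(b)$ is the composition of $\qdiv$ with the module homomorphism $(1+q)^{-1}\iota(1-\theta)$. So it vanishes on $\xi$, and $\xi\cdot\delta=0$ follows in the same way.
\end{proof}

\subsection{Two computations with polynomials.}
We identify the component of $S$ of $B$-degree $r$ with $\F[z_0,\dots,z_r]$ by
\[ C^{n_0}BC^{n_1}\cdots BC^{n_r}\longleftrightarrow z_0^{n_0}z_1^{n_1}\cdots z_r^{n_r}. \]
For a central indeterminate $t$, the substitution $C\mapsto C+t$ corresponds to $z_i\mapsto z_i+t$ for all $i$. We call the elements fixed by it \emph{translation invariant}. The product $g_{k_1}\cdots g_{k_r}$ corresponds to $\prod_i(z_{i-1}-z_i)^{k_i}$.

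Let $G^+\subset S$ be the span of these products with $r\geq1$ and all $k_i\geq1$. We will use two observations:
\begin{itemize}
\item each component of an element of $G^+$ is translation invariant and divisible by $\prod_i(z_{i-1}-z_i)$;
\item each component of an element of the right ideal $G^+S$ vanishes at $z_0=z_1$.
\end{itemize}

\begin{prop}\label{poly}
Let $f\in\F\langle x,y\rangle$ be homogeneous, and a linear combination of products of Lie polynomials of weights $\geq3$. Suppose that $\bar f$ is a nonzero element of $G^+$.
\begin{enumerate}
\item If $\delta$ is defined with a parameter $\omega\in\F\setminus\{0,1\}$, then $\kappa(\delta f)\notin G^+S$.
\item If $f$ has even weight and $M=\sum_jj\mu_j$, then $\kappa(Mf)\notin G^+S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r\geq1$ be the least $B$-degree occurring in $\bar f$, and let $F(z_0,\dots,z_r)\neq0$ be the corresponding component. In both cases we assume the contrary and deduce $F=0$.

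(1) The operator $\delta$ preserves the ideal $(x^2)$, and $\delta B=1$, $\delta C=(1+\omega)x$. On a monomial of $S$, the map $\kappa\delta$ is therefore the sum over all ways to delete a letter $C$, with coefficient $(1+\omega)\omega^j$, where $j$ is the weight of the letters to its left. In particular, it preserves the $B$-degree. Put $\rho=\omega^2$, so that $1-\rho=(1+\omega)^2\neq0$, and let
\[ F_i=F(\rho z_0,\dots,\rho z_{i-1},z_i,\dots,z_r),\qquad 0\leq i\leq r+1 . \]
Summing a geometric progression in each power of $C$, we find that the component of $\kappa(\delta f)$ of $B$-degree $r$ is
\[ \frac1{1+\omega}\sum_{i=0}^r\omega^i\,\frac{F_i-F_{i+1}}{z_i}. \]
All $F_i$ except $F_1$ are divisible by $z_0-z_1$. Setting $z_0=z_1$ leaves $F(\rho z_1,z_1,\dots,z_r)/z_1$, which must vanish. So $F$ is zero on the hyperplane $z_0=\rho z_1$. Since $\rho\neq1$, every point has a translate on this hyperplane, and $F=0$.

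(2) Here $r$ is even, so $r\geq2$. Write each Lie factor of $f$ as a Lie polynomial in $A,B,C$. It has no linear term, so it is invariant under $C\mapsto C+t$. We obtain a translation invariant expression $f=f_0+f_1+f_2+\cdots$, where $f_i$ has degree $i$ in $A$ and $f_0=\bar f$. We compute the contribution of each term to $\kappa(Mf)$.

A word with two disjoint factors $xx$ still contains $xx$ after one merging. Hence the $f_i$ with $i\geq2$ contribute nothing.

In a term $gAh$, with $g,h$ monomials in $B,C$, only the merging inside $A$ can leave a word without $xx$. Since $|g|\equiv\deg_Bg\pmod 2$, this gives
\[ \kappa M(gAh)=(\deg_Bg+1)\,gh . \]
This rule commutes with $C\mapsto C+t$. Hence $\kappa(Mf_1)$ is translation invariant.

In a monomial in $B$ and $C=xy+yx$, a merging can occur only at the junction of two factors. The results are as follows.
\[
\begin{array}{c|cccc}
\text{junction}&BB&BC&CB&CC\\ \hline
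\text{result}&y&yx&xy&xyx+yxy\\
\kappa(\text{result})&0&B&B&C+B^2
\end{array}
\]
The coefficient of a junction in $M$ is the parity of the number of letters $B$ to its left. The term $B^2$ raises the $B$-degree, so by the minimality of $r$ it does not contribute in $B$-degree $r$. Each of the other nonzero terms deletes one $C$. A power $C^{n_i}$ with $0<i<r$ and $n_i\geq1$ takes part in $n_i+1$ junctions, each with coefficient $i$. The powers with $i=0$ and $i=r$ have coefficient zero. The component of $\kappa(Mf_0)$ of $B$-degree $r$ is therefore
\[ \sum_{i\ \mathrm{odd}}\left(\frac{\partial F}{\partial z_i}+\frac{F-F|_{z_i=0}}{z_i}\right). \]

The derivatives $\partial F/\partial z_i$ are translation invariant. At $z_0=z_1$, the fractions with $i\geq3$ vanish, and by assumption so does the whole component of $\kappa(Mf)$. Hence the remaining term $F(z_1,0,z_2,\dots,z_r)/z_1$ is a translation invariant polynomial in $z_1,\dots,z_r$. As $F$ is divisible by $(z_0-z_1)(z_1-z_2)$, this polynomial is divisible by $z_2$. A translation invariant polynomial that vanishes on a coordinate hyperplane is zero. Applying this twice, we get first $F|_{z_1=0}=0$, and then $F=0$.
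\end{proof}

\begin{exm}
For $f=[y,[y,x]]=xy^2+y^2x$ we have $\bar f=g_1$ and $\delta f=(1+\omega)(\omega xy+yx)$. Thus $\kappa(\delta f)=(1+\omega)^2B$, which lies outside $G^+S$ exactly when $\omega\neq1$.
\end{exm}

\subsection{Proof of Theorem \ref{main}.}
The map $\qdiv$ is graded and defined over $\Q(q)$, so we may take $\K=\Q(q)$. Let $\OO$ be the localization of $\Z[q]$ at a prime above $2$. It is a discrete valuation ring; let $\F$ be its residue field.

The components of $\nu(\Lambda)\otimes\OO$ of weight divisible by $l$ form a Lie algebra $\g_\OO$, free as an $\OO$-module, with $\g_\OO\otimes\K=\g_l$. Put $\g_\F=\g_\OO\otimes\F$. By Theorem \ref{input}, $\Phi$ induces an injection of $\g_\F$ into the free Lie algebra on $B,C$. By Lemma \ref{mult} it preserves brackets. By the Poincar\'e--Birkhoff--Witt theorem, it extends to an injective homomorphism
\[ \Phi:U(\g_\F)\longrightarrow S,\qquad\text{with}\quad\Phi(U^+(\g_\F))\subset G^+ . \]

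Suppose that $\qdiv(\xi)=0$ for a nonzero homogeneous $\xi\in U^+(\g_l)$. The $\OO$-module $U(\g_\OO)$ is free, so after rescaling we may assume that $\xi$ lies in $U^+(\g_\OO)$ and has nonzero image in $U(\g_\F)$. Let $\xi^*$ be its antipode. Extend $u\mapsto\hat u$ multiplicatively, and put
\[ f=\widehat{\xi^*}(1)\in\OO\langle x,y\rangle . \]
Then $f$ is homogeneous of weight divisible by $l$, and it is a linear combination of products of Lie polynomials of weights $\geq3$. By Lemma \ref{mult}, its reduction over $\F$ satisfies $\bar f=\Phi(\xi^*)\in G^+\setminus\{0\}$.

Let $Y=M$ if $l$ is a power of $2$, and $Y=\delta$ otherwise. This operator is defined over $\OO$, and $\xi\cdot Y=0$ by Proposition \ref{reform}. On expanding the commutators, $\xi\cdot Y$ becomes $Y\circ\widehat{\xi^*}$ plus terms whose leftmost factor is some $\hat u$ with $u\in\g_\OO$. Evaluating at $1$ gives
\[ Yf=\sum_i\hat u_i(h_i),\qquad u_i\in\g_\OO,\quad h_i\in\OO\langle x,y\rangle . \]
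By Lemma \ref{mult}, over $\F$ we obtain $\kappa(Yf)\in G^+S$.

If $l$ is not a power of $2$, the image of $\omega$ in $\F$ is different from $1$, and this contradicts Proposition \ref{poly}(1). If $l$ is a power of $2$, then $f$ has even weight, $\omega$ reduces to $1$, and $M$ reduces to $\sum_jj\mu_j$. This contradicts Proposition \ref{poly}(2). \qed

\subsection{Consequences.}
The Lie algebra $\grt_1$ is free \cite{B,O,W}. By the Shirshov--Witt theorem, so is its subalgebra $\g_l$.

\begin{cor}
The $q$-divergences of any system of free generators of $\g_l$ form a basis of a free $U(\g_l)$-submodule of $\lie{qtr}$.
\end{cor}

\begin{proof}
The generators form a basis of the left module $U^+(\g_l)$. Apply Theorem \ref{main}.
\end{proof}

An element $\psi\in\grt_1$ also defines the tangential derivation $(0,\psi)$. The $q$-divergence is injective in this presentation as well.

\begin{cor}\label{other}
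If $\psi\in\grt_1$ is nonzero, of weight divisible by $l$, then $\qtr(y\,\partial_2\psi)\neq0$.
\end{cor}

\begin{proof}
Suppose that $\qtr(y\,\partial_2\psi)=0$. Applying $\iota$ gives $\qtr(x\,\partial_1\psi)=0$, and adding the two gives $\qtr(\psi)=0$. Write $\nu(\psi)=(a,b)$. Since $a$ is obtained from $\psi$ by a linear substitution, $\qtr(a)=0$. From $b=a+\psi$ we get $\qdiv\nu(\psi)=q\qtr(a)+\qtr(y\,\partial_2\psi)=0$, contrary to Theorem \ref{main}.
\end{proof}

Let $\zeta(k_1,\dots,k_r)=\sum_{n_1>\dots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}$, with shuffle regularization when $k_1=1$. Let $\mathcal L_m$ be the $\Q$-span of these numbers in weight $m=k_1+\dots+k_r$, modulo products of multiple zeta values of smaller weights with total weight $m$.

\begin{cor}\label{mzv}
Let $m\geq3$, and let $q\neq1$ satisfy $q^m=1$. Then $\mathcal L_m\otimes\Q(q)$ is spanned by the sums
\[ \sum_{i=0}^{r-1}q^{k_1+\dots+k_i}\,\zeta(k_{i+1},\dots,k_r,k_1,\dots,k_i),\qquad k_1+\dots+k_r=m . \]
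\end{cor}

\begin{proof}
Modulo products, the weight $m$ part of the Knizhnik--Zamolodchikov associator is an element of $\grt_1(\Q)\otimes\mathcal L_m$, see \cite{Dr,F1}. Its coefficient at $x^{k_1-1}y\cdots x^{k_r-1}y$ is $(-1)^r\zeta(k_1,\dots,k_r)$. Apply to it a $\Q(q)$-linear form that kills all the displayed sums, and call the result $\psi$. Use $q^{-1}$ in place of $q$ to define $\Pi$ and $\qtr$. Up to sign, the coefficients of the words ending in $y$ in $\Pi((\partial_2\psi)y)$ are the values of the form on these sums. Every word containing $y$ is a rotation of a word ending in $y$, so $\qtr(y\,\partial_2\psi)=0$. By Corollary \ref{other} we have $\psi=0$, and the form is zero.
\end{proof}

\begin{rem}
For $q=1$ the statement fails badly: by the stuffle relations, each of these sums is a multiple of $\zeta(m)$ modulo products. Yasuda \cite{Y} proved a spanning theorem of a similar kind for symmetric multiple zeta values, by a different method.
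\end{rem}

\section{The depth of the $q$-divergence.}

\subsection{The depth estimate and twisted traces of Lie elements.}

\begin{thm}\label{depth}
Let $\psi\in\grt_1$ be nonzero, of weight $m$ divisible by $l$ and of depth $r$.
\begin{enumerate}
\item If $r<l$, then $\qdiv\nu(\psi)$ has depth $r$ or $r+1$.
\item If $r=3$ or $m=l$, then $\qdiv\nu(\psi)$ has depth exactly $r$.
\end{enumerate}
\end{thm}

Both parts use the following lemma. For letters of weight one and $h$ of weight $l$, it is contained in a theorem of Klyachko \cite{K}.

\begin{lem}\label{twisted}
Let $\lie f$ be a free Lie algebra on letters of positive weights, and let $\lie f_0$ be the sum of its components of weight divisible by $l$. Suppose that $h\in\lie f_0$ is a linear combination of elements $sg-q^{|s|}gs$, with $s$ a letter and $g\in U(\lie f)$. Then $h\in[\lie f_0,U(\lie f_0)]$.
\end{lem}

\begin{proof}
The rule $s*g=sg-q^{|s|}gs$, for homogeneous $s\in\lie f$, makes $U(\lie f)$ an $\lie f$-module. The subalgebra $\lie f_0$ acts on $U(\lie f_0)$ by commutators. This gives a module map
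\[ U(\lie f)\otimes_{U(\lie f_0)}U(\lie f_0)_{\ad}\longrightarrow (U(\lie f),*). \]
Choose an ordered homogeneous basis of the sum of the components of $\lie f$ whose weight is not divisible by $l$. For basis elements $s_1\leq\dots\leq s_n$, the map sends $s_1\cdots s_n\otimes g$ to $\prod_i(1-q^{|s_i|})\,s_1\cdots s_ng$, plus lower terms in the Poincar\'e--Birkhoff--Witt filtration. So it is an isomorphism. Passing to coinvariants, we see that the natural map
\[ U(\lie f_0)/[\lie f_0,U(\lie f_0)]\longrightarrow U(\lie f)/(\lie f*U(\lie f)) \]
is bijective.
\end{proof}

\subsection{Elements of depth less than $l$.}

\begin{prop}\label{particles}
Let $l$ divide $m$, and let $2\leq n\leq l$. Let $T\in\Ass$ be $\tau$-invariant, of weight $m+1$ and of $y$-degree $n$. If $\sum_{i=0}^{m/l-1}\tau^{il}(\partial^1T)=0$, then $T=0$.
\end{prop}

\begin{proof}
For a word $w=w_1\cdots w_m$ and $j\in\Z/m$, let $c_j(w)$ be the coefficient in $T$ of the word obtained by inserting $x$ after $w_j$. The hypothesis says that
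\begin{equation}\label{classes}
\sum_{j\equiv s\ (\mathrm{mod}\ l)}c_j(w)=0\qquad\text{for all $w$ and all }s\in\Z/l .
\end{equation}
If $w_j=x$, then $c_{j-1}(w)=c_j(w)$. Subtracting the relations for two consecutive classes, we see that the same equality holds if $w_j=y$ and no other $y$ stands at a position congruent to $j$ modulo $l$. In particular, if all letters $y$ of $w$ lie in distinct classes, then all $c_j(w)$ are equal, and they vanish by \eqref{classes}. We will reduce every coefficient of $T$ to this case.

Repeat a word of length $m+1$ periodically. Let $\dots<p_1<p_2<\cdots$ be the positions of its letters $y$, so that $p_{i+n}=p_i+m+1$. Call $i$ \emph{free} if $p_j\not\equiv p_i\pmod l$ for $i<j<i+n$. In this case $p_{i+n-1}\neq p_i+m$, so the letter at $p_i-1$ is $x$. Deleting this $x$ gives a word of length $m$ in which our $y$ is alone in its class. Hence the coefficient in $T$ does not change when $p_i$ and its periodic copies are decreased by one. Call this a \emph{move}.

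Consider the points $\phi_i=p_i-i/n$ of the circle $\mathbb R/l\Z$. They satisfy $\phi_{i+n}=\phi_i$, and $\phi_1,\dots,\phi_n$ are distinct. The index $i$ is free exactly when the arc $(\phi_i-1,\phi_i)$ contains none of these points. A move replaces $\phi_i$ by $\phi_i-1$. Divide the circle into $l$ cells $[s-1,s)$. The first point of a cell can be moved whenever the preceding cell is empty.

Suppose that some cell contains several points. As $n\leq l$, some cell is empty. We can then find an empty cell followed by $k\geq0$ cells with one point each, and then by a cell with several points. Moving the first points of these $k+1$ cells in turn increases the number of occupied cells. After finitely many steps, the points lie in distinct cells.

For $1\leq i\leq n$ the point $\phi_i$ lies in the cell $[p_i-1,p_i)$, so $p_1,\dots,p_n$ are now distinct modulo $l$. The index $1$ is free. Deleting the $x$ at $p_1-1$ leaves a word whose letters $y$ lie in distinct classes, so the coefficient is zero.
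\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}(1)]
Write $\nu(\psi)=(a,b)$. If $r=1$, then $\qdiv\nu(\psi)^{(1)}$ is a nonzero multiple of $\qtr(yx^{m-1})\neq0$. So let $r\geq2$; then $l\geq3$. Put $n=r+1$, and suppose that $\qdiv\nu(\psi)$ has no component of depth $\leq n$. The involution $\theta$ preserves the depth filtration, so \eqref{theta} gives $\qtr(a^{(n)})=0$.

By Lemma \ref{twisted}, $a^{(n)}$ is a sum of commutators $[g,h]=(1-\tau^{|g|})(gh)$ with $l$ dividing $|g|$. It is therefore killed by $\sum_{i=0}^{m/l-1}\tau^{il}$. Proposition \ref{particles} shows that $T^{(n)}=xa^{(n)}+yb^{(r)}$ is zero. This contradicts $b^{(r)}=\pm\psi^{(r)}\neq0$.
\end{proof}

\begin{rem}
The pentagon equation was used here only to know that $\nu(\psi)$ is special. Part (1) thus holds for every solution of \eqref{sym} for which $\nu(\psi)$ is special.
\end{rem}

\subsection{Elements of depth $3$ or of weight $l$.}

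\begin{proof}[Proof of Theorem \ref{depth}(2)]
Write $\nu(\psi)=(a,b)$. Encode $b^{(r)}$ by a nonzero polynomial $F(z_0,\dots,z_r)$, sending $x^{n_0}yx^{n_1}\cdots yx^{n_r}$ to $z_0^{n_0}\cdots z_r^{n_r}$. It is translation invariant because $b^{(r)}$ is a Lie polynomial. It is invariant under cyclic permutations of the variables because $\tau T=T$. The polynomial $F|_{z_r=0}\neq0$ encodes $h=(\partial_2b^{(r)})y$.

By Furusho's theorem \cite{F2}, elements of $\grt_1$ satisfy the double shuffle relations. The lowest depth part of the stuffle relation says that $h$ is a Lie polynomial in the letters $y_k=x^{k-1}y$.

Suppose that $\qdiv\nu(\psi)^{(r)}=0$, that is, $\Pi h=0$. Keeping only the words that end in $y$, we get $\sum_{i=0}^{r-1}\tilde\tau^ih=0$, where $\tilde\tau(y_kw)=q^kwy_k$. As $\tilde\tau^r=1$, the element $h$ lies in the image of $1-\tilde\tau$. By Lemma \ref{twisted}, every word in the $y_k$ occurring in $h$ is a product of two nonempty words of weights divisible by $l$. This is impossible if $m=l$.

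Now let $r=3$. Every word $y_{k_1}y_{k_2}y_{k_3}$ in $h$ has $l\mid k_1$ or $l\mid k_3$. This condition and the two invariance properties of $F$ are linear conditions with rational coefficients. So, for a prime $p$ dividing $l$, they have a nonzero homogeneous solution $F\in\F_p[z_0,\dots,z_3]$ of degree $m-3$. With $D_i=\partial/\partial z_i$, it satisfies
\begin{equation}\label{pde}
D_{i-1}D_{i+1}\bigl((z_{i-1}-z_i)(z_{i+1}-z_i)F\bigr)=0,\qquad i\in\Z/4 .
\end{equation}
For $j=1,3$ put
\[ w_j=\frac{z_j-z_0}{z_j-z_2},\qquad \vartheta_j=\frac{(z_j-z_0)(z_j-z_2)}{z_0-z_2}\,D_j , \]
so that $\vartheta_jw_j=w_j$. Let $E=(z_1-z_2)(z_3-z_2)F$. The equations \eqref{pde} for $i=2$ and $i=0$ read
\[ \vartheta_1\vartheta_3E=0,\qquad(\vartheta_1+1)(\vartheta_3+1)E=0 . \]
Hence $E=\alpha_1/w_1+\alpha_3/w_3$, where the functions $\alpha_j=-w_j\vartheta_jE$ are killed by $D_1$ and $D_3$. They are also translation invariant, and homogeneous of degree $m-1\equiv-1\pmod p$. So $\beta_j=(z_0-z_2)\alpha_j$ is killed by $D_0+D_2$ and by $z_0D_0+z_2D_2$, and hence by every $D_i$. We obtain
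\[ (z_0-z_2)(z_1-z_0)(z_3-z_2)F=\beta_1+\beta_3X,\qquad X=\frac{(z_1-z_0)(z_3-z_2)}{(z_1-z_2)(z_3-z_0)} . \]

The derivation $\Xi=\sum_iz_i^2D_i$ kills the cross-ratio $X$, so it kills the left-hand side. By cyclic symmetry it also kills $(z_1-z_3)(z_2-z_1)(z_0-z_3)F$. Taking the quotient, we find that $\Xi$ kills $(z_0-z_2)/(z_1-z_3)$. But $\Xi$ multiplies this function by $z_0+z_2-z_1-z_3\neq0$, a contradiction.
\end{proof}

\end{document}
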